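\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\newtheorem*{lem*}{Lemma}
\newtheorem*{ques*}{Question}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem*{rems*}{Remarks}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\ov}{\overline}
\newcommand{\lb}[1]{[\![#1]\!]}
\newcommand{\lp}[1]{(\!(#1)\!)}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
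\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\tr}{tr}

\title{Simpson's motivicity conjecture in equal characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Simpson conjectured that rigid local systems on smooth projective varieties are motivic. We settle the analogous question for $\bF_q\lp{t}$-local systems on varieties over $\ov\bF_p$, where the motives are shtukas. The answer is negative for every $p$. There is a rigid local system of rank two on a smooth projective surface that occurs in the Tate module of no shtuka, because Frobenius moves its traces by the substitution $t\mapsto t/(1-t)^2$. We also show that Frobenius gives the only obstruction: a rigid local system on a normal proper variety is the Tate module of a shtuka exactly when its Frobenius orbit is finite.
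\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
An irreducible local system with trivial determinant on a smooth projective complex variety is called \emph{rigid} if it is an isolated point of its moduli space. Simpson \cite{Sim92} conjectured that such a local system is \emph{motivic}: over a dense open subset, it should occur in the cohomology of a family of varieties. Katz \cite{Kat96} proved the corresponding statement for the punctured line, and Corlette--Simpson \cite{CS08} proved it in rank two. Langer--Simpson \cite{LS18} proved it in rank three under an integrality hypothesis, which Esnault--Groechenig \cite{EG18} verified for cohomologically rigid local systems. See \cite{EG26} for recent work. A basic piece of evidence in all ranks is Simpson's theorem that rigid $\ell$-adic local systems have finite Galois orbits \cite[Theorem 4]{Sim92}.

In characteristic $p$, there is a second theory of motives. Its objects are Drinfeld's shtukas \cite{Dri87} and Anderson's $t$-motives \cite{And86}, and their realizations are local systems with coefficients in a local field of characteristic $p$. This paper determines what becomes of Simpson's conjecture in that theory.

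\subsection*{Rigid and motivic local systems}
Write $k$ for $\ov\bF_p$, let $Y$ be a normal proper variety over $k$, and let $E$ be a local field of characteristic $p$. By a \emph{local system} on $Y$, we mean a continuous homomorphism $\rho:\pi_1(Y)\to\SL_n(E)$.

A change of uniformizer in $E$ moves $\rho$ without changing it in any essential way. The following definition of rigidity allows for this.
\begin{defn*}\hfill
\begin{enumerate}[a)]
\item A \emph{deformation} of $\rho$ consists of a complete noetherian local domain $A$ with finite residue field, a continuous homomorphism $\rho_A:\pi_1(Y)\to\SL_n(A)$, and a continuous ring homomorphism $\pi$ from $A$ to a finite extension $E'$ of $E$ such that $\pi\circ\rho_A\cong\rho\otimes_EE'$. We allow $A$ to have characteristic zero. Write $A^{\tr}\subseteq A$ for the closed subring generated by the coefficients of the characteristic polynomials of $\rho_A$.
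\item We say that $\rho$ is \emph{rigid} if it is absolutely irreducible and, for every deformation, $\pi$ is injective on $A^{\tr}$.
\end{enumerate}
\end{defn*}
For coefficients in a finite extension of $\bQ_\ell$, the same definition says that $\rho$ is isolated in its deformation space.

\begin{defn*}\hfill
\begin{enumerate}[a)]
\item A \emph{shtuka} on a normal variety $S$ consists of a smooth connected curve $X$ over some $\bF_q\subseteq k$, a closed point $\fp$ of $X$, a vector bundle $\cE$ on $X\times_{\bF_q}S$, and an isomorphism $\varphi:(1\times\Frob_S)^*\cE\to\cE$ defined near $\fp\times S$. It has \emph{constant legs} if $\varphi$ is an isomorphism on all of $X\times_{\bF_q}S$. Write $T_\fp(\cE)$ for its Tate module, which is a representation of $\pi_1(S)$ over the completed local ring $\cO_\fp$; see \ref{ss:katz}.
\item We say that $\rho$ is \emph{motivic} if there exist a dominant morphism $S\to Y$ from a normal variety, a shtuka on $S$, and a continuous embedding $\cO_\fp\to\ov{E}$ such that the pullback of $\rho\otimes_E\ov{E}$ to $S$ is a subquotient of $T_\fp(\cE)\otimes_{\cO_\fp}\ov{E}$.
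\end{enumerate}
\end{defn*}
We do not require $X$ to be proper, and the legs may move with $S$. Thus a) covers families of Drinfeld modules, of Anderson motives, and of shtukas in the usual sense.

\begin{ques*}
Is every rigid local system on a smooth projective variety over $k$ motivic?
\end{ques*}
This is the direct translation of Simpson's conjecture, although we have not seen it stated in print. Our results concern only this translation and say nothing about complex local systems.

\subsection*{A counterexample}
The answer is negative, already for surfaces and in rank two.
\begin{thmA}
Let $q\geq11$ be a power of $p$, and let $d\geq2$. There exist a smooth projective variety $Y$ of dimension $d$ over $k$ and a local system $\rho:\pi_1(Y)\to\SL_2(E)$ with $E\cong\bF_q\lp{s}$ such that
\begin{enumerate}[1)]
\item $\rho$ is rigid and has Zariski dense image,
\item $H^1(\pi_1(Y),\End\rho)$ is one-dimensional, spanned by the derivative of $\rho$ with respect to a uniformizer of $E$,
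\item $\rho$ is not motivic.
\end{enumerate}
\end{thmA}
Part 2) is the appropriate form of cohomological rigidity: every first-order deformation over $E$ comes from a change of uniformizer.

The reason for part 3) is that even Simpson's theorem on Galois orbits fails. The variety $Y$ has a model over a finite field, whose Frobenius acts on $\pi_1(Y)$ by an outer automorphism. Call a local system \emph{arithmetic} if its isomorphism class has finite orbit under this action. This does not depend on the model, and absolutely irreducible motivic local systems are arithmetic. In our example, the action is explicit.
\begin{thmB}
In Theorem A, the ring of integers of $E$ is
\[
\cO_E=\Big\{\sum_{i\geq0}c_it^i\in k\lb{t}\ \Big|\ \sum_{i\geq0}c_i^qt^i=\sum_{i\geq0}c_i\Big(\frac{t}{(1-t)^2}\Big)^i\Big\}.
\]
Write $\theta$ for the automorphism of $E$ given by substituting $t/(1-t)^2$ for $t$. Then $Y$ has a model over some $\bF_{q^m}$ whose Frobenius sends $\rho$ to a conjugate of $\theta^m\circ\rho$. The Frobenius orbit of $\rho$ is infinite.
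\end{thmB}
\begin{rems*}\hfill
\begin{enumerate}[1)]
\item A finite extension of $\bQ_\ell$ has finitely many automorphisms, so Theorem B has no $\ell$-adic counterpart.
\item For $\ell\neq p$, de Jong \cite{deJ01} conjectured that $\bF_\ell\lp{t}$-local systems defined over a finite field have finite geometric monodromy, and Gaitsgory \cite{Gai07} proved this for odd $\ell$. Laszlo \cite{Las01} showed that it fails for $\ell=p$, by finding a curve of vector bundles that is fixed pointwise by a power of Frobenius pullback. Our example can be viewed as a curve of vector bundles on which Frobenius pullback has degree two. The relation between Frobenius pullback and $\pi_1$ goes back to Lange--Stuhler \cite{LS77}, and it was treated dynamically by Esnault--Mehta \cite{EM10}.
\item Our $\rho$ is pulled back from a stacky projective line with wild stabilizers, so the failure occurs in a setting close to that of Katz's theorem. We do not know whether there is a counterexample that is not built from curves.
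\end{enumerate}
\end{rems*}

\subsection*{The only obstruction}
Once arithmeticity is imposed, Simpson's prediction holds in every rank, and in a strong form.
\begin{thmC}
Let $\rho$ be a rigid local system on a normal proper variety $Y$ over $k$. The following are equivalent:
\begin{enumerate}[a)]
\item $\rho$ is arithmetic,
\item $\rho$ is motivic,
\item $\rho\otimes_E\ov{E}\cong T_\fp(\cE)\otimes_{\cO_\fp}\ov{E}$ for a shtuka on $Y$ with constant legs and a continuous embedding $\cO_\fp\to\ov{E}$.
\end{enumerate}
\end{thmC}
In c), one neither shrinks $Y$ nor passes to a subquotient. The Tate modules at the other closed points of $X$ then provide companions of $\rho$ on all of $Y$.

Our last result shows that Theorem C is not vacuous, and that the monodromy group cannot detect whether its conditions hold.
\begin{thmD}
For $q$ and $d$ as in Theorem A, there is a second pair $(Y,\rho)$ that satisfies parts 1) and 2) of Theorem A but for which $\rho$ is motivic. After a suitable identification of their coefficient fields, the two local systems have conjugate images in $\SL_2(\ov{E})$.
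\end{thmD}

\subsection*{Proof sketches}
For Theorem A and Theorem B, we study the Frobenius equation
\[
\sigma(\Psi)=\begin{pmatrix}1&x\\0&1\end{pmatrix}\begin{pmatrix}1&0\\ \frac{t}{(1-t)x}&1\end{pmatrix}\Psi
\]
on the multiplicative group with coordinate $x$. For a shtuka, $\sigma$ would fix $t$. We instead let it send $t/(1-t)^2$ to $t$. With this choice, a pole at $x=0$ cancels, and $\Psi$ is everywhere unramified on the Artin--Mumford curve $(y^q-y)(z^q-z)=1$. The equation is also equivariant for scaling $x$. The resulting monodromy group is topologically generated by two copies of the Borel subgroup of $\SL_2(\bF_q)$ that share a torus. A representation of this amalgam is governed by a single trace, which gives rigidity. Finally, the Godeaux--Serre construction replaces the stacky curve by a smooth projective variety. Theorem D comes from an untwisted variant of the same equation.

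For Theorem C, formal GAGA turns an arithmetic local system into a vector bundle with Frobenius structure over $\cO_E$. This descends to a finitely generated subring. Rigidity shows that no information is lost when we restrict to a suitable curve in the spectrum of that subring.

\subsection*{Outline}
In \S\ref{s:tate}, we recall Tate modules and prove that motivic local systems are arithmetic. In \S\ref{s:equations}, we construct the two examples and compute the action of Frobenius. In \S\ref{s:rigidity}, we prove that they are rigid. In \S\ref{s:algebraization}, we prove Theorem C. In \S\ref{s:varieties}, we deduce Theorem A, Theorem B, and Theorem D.

\subsection*{Notation}
Varieties are integral. For a scheme $S$ over $\bF_q$, write $\Frob_S$ for its absolute $q$-Frobenius. Write $\ov{E}$ for an algebraic closure of $E$ with its valuation topology. Cohomology of profinite groups is continuous cohomology. We use the matrices
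\[
e(c)=\begin{pmatrix}1&c\\0&1\end{pmatrix},\qquad f(c)=\begin{pmatrix}1&0\\c&1\end{pmatrix},\qquad \delta(\zeta)=\begin{pmatrix}\zeta&0\\0&\zeta^{-1}\end{pmatrix}.
\]

\section{Tate modules}\label{s:tate}
In this section, we recall the dictionary between Frobenius structures and local systems, and we prove the easy implication of Theorem C.

\subsection{}\label{ss:katz}
Let $S$ be a normal connected noetherian scheme over $\bF_q$, and let $B$ be an $\bF_q$-algebra. A \emph{$\varphi$-bundle on $S$ with coefficients in $B$} is a vector bundle $\cE$ on $\Spec B\times_{\bF_q}S$ equipped with an isomorphism $\varphi:(1\times\Frob_S)^*\cE\to\cE$.
\begin{prop*}
Suppose that $B$ is finite. Taking the \'etale sheaf of $\varphi$-invariants gives an equivalence between $\varphi$-bundles on $S$ with coefficients in $B$ and continuous representations of $\pi_1(S)$ on finite projective $B$-modules. It is compatible with determinants, with pullback in $S$, and with extension of scalars in $B$.
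\end{prop*}
\begin{proof}
For $B=\bF_q$, this is \cite[Proposition 4.1.1]{Kat73}, and the inverse sends $V$ to $V\otimes_{\bF_q}\cO_S$. For general $B$, pass to objects with an action of $B$. By faithful flatness, $V$ is projective over $B$ if and only if $V\otimes_{\bF_q}\cO_S$ is locally free over $B\otimes_{\bF_q}\cO_S$. The compatibilities are evident for the inverse functor.
\end{proof}
Applying this to the quotients $\cO_\fp/\fp^j$ and taking the limit defines the Tate module $T_\fp(\cE)$ of a shtuka. In the same way, a $\varphi$-bundle with coefficients in a finitely generated $\bF_q$-algebra has a Tate module at every maximal ideal.

\subsection{}\label{ss:motivicarithmetic}
Let $Y$ be a normal proper variety over $k$.
\begin{prop*}
Every absolutely irreducible motivic local system $\rho$ on $Y$ is arithmetic.
\end{prop*}
\begin{proof}
We work with coefficients in $\ov{E}$. Let $S\to Y$ and $V=T_\fp(\cE)\otimes_{\cO_\fp}\ov{E}$ be as in the definition. The morphism $S\to Y$, the shtuka, and a base point of $S$ all descend to one finite field. Its Frobenius $\phi$ acts compatibly on $\pi_1(S)$ and $\pi_1(Y)$. Since $V$ extends to the fundamental group of the model of $S$, we have $V\circ\phi\cong V$. Hence the pullback of $\rho\circ\phi^j$ to $S$ is a subquotient of $V$ for every integer $j$.

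Because $Y$ is normal and $S\to Y$ is dominant, the image $\Delta$ of $\pi_1(S)$ in $\pi_1(Y)$ is open. Choose an irreducible subrepresentation $W$ of $(\rho\circ\phi^j)|_\Delta$. It is a constituent of $V$, so there are finitely many possibilities for $W$ as $j$ varies. By Frobenius reciprocity, $\rho\circ\phi^j$ is a quotient of the finite-dimensional representation induced from $W$. Therefore the $\rho\circ\phi^j$ fall into finitely many isomorphism classes.
\end{proof}

\section{Two Frobenius equations}\label{s:equations}
In this section, we construct the representations that underlie Theorem A and Theorem D. We treat them together, as the \emph{twisted case} and the \emph{untwisted case}, respectively.

\subsection{}\label{ss:curve}
Fix a power $q\geq11$ of $p$. Define integers $a,b$ and elements $\lambda,\kappa$ of $t+t^2\bF_p\lb{t}$ by the following table.
\[
\renewcommand{\arraystretch}{1.3}
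\begin{array}{c|cccc}
& a & b & \lambda & \kappa\\ \hline
\text{twisted case} & 1 & 1 & t/(1-t) & t/(1-t)^2\\
\text{untwisted case} & 3q-2 & q & t & t
\end{array}
\]
In both cases, $a\equiv b\equiv1\pmod{q-1}$ and $2a\leq qb$.

Write $K$ for $k(x)$, and fix a separable closure $K^s$. Choose $y$ and $z$ in $K^s$ with
\[
y^q-y=x^a\quad\text{and}\quad z^q-z=x^{-b},
\]
and write $L$ for $K(y,z)$. For $c$ in $\bF_q^\times$, the equation $X^p-X=cx^a$ defines an extension that is ramified at $\infty$, as one sees by replacing $cx^a$ with a $p$-power root whose degree is prime to $p$. Hence $K(y)/K$ has degree $q$, is totally ramified at $\infty$, and is unramified elsewhere. The same holds for $K(z)/K$ with $0$ in place of $\infty$. It follows that the characters
\[
\chi_+(\gamma)=\gamma(y)-y\quad\text{and}\quad\chi_-(\gamma)=\gamma(z)-z
\]
identify $\Gal(L/K)$ with $\bF_q\times\bF_q$. The inertia groups at $\infty$ and $0$ are the first and second factors, respectively.

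Write $C$ for the smooth projective curve with function field $L$, and write $M\subseteq K^s$ for the maximal everywhere unramified extension of $L$. For $\zeta$ in $\bF_q^\times$, the formula $(x,y,z)\mapsto(\zeta^{-2}x,\zeta^{-2}y,\zeta^2z)$ defines an automorphism of $L$, which extends to $M$. Consider the profinite group
\[
\Pi=\{(\gamma,\zeta)\in\operatorname{Aut}_k(M)\times\bF_q^\times\mid\gamma(x)=\zeta^{-2}x\}.
\]
It is an extension of $\bF_q^\times$ by $\Pi_0=\Gal(M/K)$, and conjugation by $(\gamma,\zeta)$ multiplies the values of $\chi_\pm$ by $\zeta^{\pm2}$. Write $H$ for the finite group $\Pi/\Gal(M/L)$. It acts on $C$, and $\Pi$ is the fundamental group of the quotient stack.

\subsection{}\label{ss:lang}
Write $\kappa^{\circ-1}$ for the compositional inverse of $\kappa$. For any $k$-algebra $R$, consider the ring endomorphism
\[
\sigma\Big(\sum_ic_it^i\Big)=\sum_ic_i^q\,\kappa^{\circ-1}(t)^i
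\]
of $R\lb{t}$. It satisfies $\sigma(\kappa)=t$. Write $\cO_E$ for the ring of $\sigma$-invariants in $k\lb{t}$, and write $E$ for its fraction field.
\begin{lem*}\hfill
\begin{enumerate}[1)]
\item We have $\cO_E=\bF_q\lb{s}$ for some $s$ in $t+t^2k\lb{t}$.
\item Let $R$ be a strictly henselian local $k$-algebra, and let $\Phi$ be in $\GL_2(R\lb{t})$. The equation $\sigma(\Psi)=\Phi\Psi$ has an invertible solution modulo $t$, and every such solution lifts to a solution in $\GL_2(R\lb{t})$. Any two solutions in $\GL_2(R\lb{t})$ differ by right multiplication by an element of $\GL_2(\cO_E)$.
\end{enumerate}
\end{lem*}
\begin{proof}
For $s=t+\sum_{i\geq2}c_it^i$, the condition $\sigma(s)=s$ says that each $c_i^q-c_i$ equals a polynomial in the preceding coefficients. We can solve these equations successively in $k$. Then $R\lb{t}=R\lb{s}$, and in the coordinate $s$, the map $\sigma$ just raises coefficients to the $q$-th power. Hence $R\lb{t}^\sigma=\bF_q\lb{s}$ for all local $R$. This proves 1) and the uniqueness in 2).

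A solution modulo $s$ exists because the Lang map of $\GL_2$ is finite \'etale and surjective. If $\sigma(\Psi)^{-1}\Phi\Psi\equiv1+s^jD\pmod{s^{j+1}}$ for some $j\geq1$, choose a matrix $N$ over $R$ with $\sigma(N)-N=D$. Then $\Psi(1+s^jN)$ is a solution modulo $s^{j+1}$.
\end{proof}

\subsection{}\label{ss:unramified}
From now on, we take
\[
\Phi=e(x^a)f(\lambda x^{-b})=\begin{pmatrix}1+\lambda x^{a-b}&x^a\\ \lambda x^{-b}&1\end{pmatrix}.
\]
By Lemma \ref{ss:lang}, we can fix $\Psi$ in $\GL_2(K^s\lb{t})$ with $\sigma(\Psi)=\Phi\Psi$ and $\Psi\equiv e(y)\pmod{t}$. The next computation explains our choice of $\kappa$.
\begin{prop*}
The matrix $\Psi$ lies in $\GL_2(M\lb{t})$.
\end{prop*}
\begin{proof}
For a place $w$ of $K^s$, write $R_w\subseteq K^s$ for the henselization of the corresponding local ring of $C$. It is strictly henselian, and $M=\bigcap_w\Frac R_w$. It suffices to find, for each $w$, a matrix $h$ in $\SL_2(L\lb{t})$ such that $\sigma(h)^{-1}\Phi h$ has entries in $R_w\lb{t}$. Indeed, Lemma \ref{ss:lang} then shows that $h^{-1}\Psi$ has entries in $R_w\lb{t}$.

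If $w$ lies over neither $0$ nor $\infty$, take $h=1$. If $w$ lies over $\infty$, take $h=e(y)$. Then $\sigma(h)=e(y+x^a)$, so
\[
\sigma(h)^{-1}\Phi h=e(-y)f(\lambda x^{-b})e(y)=1+\lambda x^{-b}\begin{pmatrix}-y&-y^2\\1&y\end{pmatrix}.
\]
This is integral because $|y|=|x|^{a/q}$ and $2a\leq qb$.

If $w$ lies over $0$, take $h=f(\kappa z)$. Then $\sigma(h)=f(tz^q)$ and $|z|=|x|^{-b/q}$. In the untwisted case,
\[
\sigma(h)^{-1}\Phi h=f(-tz^q)e(x^a)f(tz^q)=1+x^a\begin{pmatrix}tz^q&1\\-t^2z^{2q}&-tz^q\end{pmatrix},
\]
which is integral because $a\geq2b$. In the twisted case, we have
\[
\Phi=f(t/x)\begin{pmatrix}(1-t)^{-1}&x\\0&1-t\end{pmatrix}\quad\text{and}\quad\sigma(h)=f(tz+t/x).
\]
Therefore
\begin{align*}
\sigma(h)^{-1}\Phi h&=f(-tz)\begin{pmatrix}(1-t)^{-1}&x\\0&1-t\end{pmatrix}f(\kappa z)\\
&=\begin{pmatrix}(1-t)^{-1}+\kappa xz&x\\ \big((1-t)\kappa-\frac{t}{1-t}\big)z-t\kappa xz^2&1-t-txz\end{pmatrix}.
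\end{align*}
The factor $(1-t)\kappa-\frac{t}{1-t}$ is zero. The remaining terms are integral, since $xz$ and $xz^2$ are.
\end{proof}

\subsection{}\label{ss:rho}
Let automorphisms of $M$ act on $M\lb{t}$ through the coefficients. They commute with $\sigma$. For $(\gamma,\zeta)$ in $\Pi$, we have $\gamma(\Phi)=\delta(\zeta)^{-1}\Phi\delta(\zeta)$, so $\delta(\zeta)\gamma(\Psi)$ is another solution of our equation. Hence there is a unique $\rho(\gamma,\zeta)$ in $\GL_2(\cO_E)$ with
\begin{align}\label{eq:rho}
\delta(\zeta)\gamma(\Psi)=\Psi\rho(\gamma,\zeta).\tag{$\dagger$}
\end{align}
Since $\gamma$ fixes $\cO_E$, this defines a continuous homomorphism. The element $\det\Psi$ is $\sigma$-invariant and thus lies in $\cO_E$, so we obtain $\rho:\Pi\to\SL_2(\cO_E)$.
\begin{lem*}
Modulo $s$, the matrix $\rho(\gamma,\zeta)$ is upper triangular with diagonal $(\zeta,\zeta^{-1})$. For $\gamma$ in $\Pi_0$, we have
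\[
\rho(\gamma)\equiv e(\chi_+(\gamma))\pmod{s}\quad\text{and}\quad\rho(\gamma)_{21}\equiv\chi_-(\gamma)s\pmod{s^2}.
\]
\end{lem*}
\begin{proof}
The assertions modulo $s$ follow from $\Psi\equiv e(y)$. Write $\Psi_{21}\equiv z't\pmod{t^2}$. The equation $\sigma(\Psi_{21})=\lambda x^{-b}\Psi_{11}+\Psi_{21}$ gives $z'^q-z'=x^{-b}$, so $z'$ lies in $z+\bF_q$. Now compare the lower left entries in (\ref{eq:rho}) modulo $t^2$.
\end{proof}

\subsection{}\label{ss:frobenius}
Since $L=k\otimes_{\bF_q}\bF_q(x,y,z)$, it has an automorphism that fixes $x,y,z$ and acts on $k$ by $c\mapsto c^q$. Extend it to an automorphism $\phi$ of $M$. Then $\phi$ acts on $\Pi$ via $\phi(\gamma,\zeta)=(\phi\gamma\phi^{-1},\zeta)$, and the induced action on $H$ is trivial. Because $\phi$ commutes with $\sigma$, it restricts to an automorphism $\theta$ of $\cO_E$.
\begin{prop*}
We have $\theta(u)=u\circ\kappa$ for all $u$ in $\cO_E$. Moreover, $\rho\circ\phi$ is conjugate to $\theta\circ\rho$ under $\GL_2(\cO_E)$.
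\end{prop*}
\begin{proof}
For $u$ in $k\lb{t}$, we have $\sigma(u)=\phi(u)\circ\kappa^{\circ-1}$. Hence $u$ lies in $\cO_E$ if and only if $\phi(u)=u\circ\kappa$, which proves the first statement.

Since $\phi$ fixes $\Phi$, we have $\phi(\Psi)=\Psi r$ for some $r$ in $\GL_2(\cO_E)$. Applying $\phi$ to (\ref{eq:rho}) gives
\[
\delta(\zeta)\,(\phi\gamma\phi^{-1})(\Psi)\,r=\Psi\,r\,\theta(\rho(\gamma,\zeta)).
\]
Therefore $\rho(\phi(\gamma,\zeta))=r\,\theta(\rho(\gamma,\zeta))\,r^{-1}$.
\end{proof}

\section{Rigidity}\label{s:rigidity}
In this section, we prove that the representations from \S\ref{s:equations} are rigid. The argument is the same in both cases. The amalgam that appears is of the type used by Cornelissen--Kato--Kontogeorgis \cite{CKK01} to uniformize Artin--Mumford curves over nonarchimedean fields, but we do not use uniformization.

\subsection{}\label{ss:generators}
Write $\Gamma$ for the abstract group generated by two copies $i_+(\bF_q)$ and $i_-(\bF_q)$ of the additive group and one copy $j(\bF_q^\times)$ of the multiplicative group, subject to
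\[
j(\zeta)i_\pm(c)j(\zeta)^{-1}=i_\pm(\zeta^{\pm2}c).
\]
Write $B_\pm$ for the subgroup $i_\pm(\bF_q)\rtimes j(\bF_q^\times)$, and write $g_0$ for $i_+(1)i_-(1)$.

Write $P$ for the maximal pro-$p$ quotient of $\Pi_0$, and write $\ov\Pi$ for the quotient of $\Pi$ by $\ker(\Pi_0\to P)$. Then $\ov\Pi$ is an extension of $\bF_q^\times$ by $P$, and it surjects onto $H$. By Lemma \ref{ss:rho}, the group $\rho(\Pi_0)$ is pro-$p$, so $\rho$ factors through $\ov\Pi$.
\begin{lem*}
There is a homomorphism $\Gamma\to\ov\Pi$ with dense image, under which $j(\zeta)$ lifts $\zeta$, the element $i_\pm(c)$ lies in $P$, and
\[
\chi_\pm(i_\pm(c))=c,\qquad\chi_\mp(i_\pm(c))=0.
\]
\end{lem*}
\begin{proof}
Choose places $w_+$ and $w_-$ of $M$ over $\infty$ and $0$, respectively, and write $D_\pm\subseteq\Pi$ for their stabilizers. Since $M/L$ is unramified and $k$ is algebraically closed, $D_\pm$ meets $\Gal(M/L)$ trivially. Hence $D_\pm$ embeds into $H$, and thus into $\ov\Pi$. Because $\Pi_0$ acts transitively on the places over $\infty$ and on those over $0$, the map $D_\pm\to\bF_q^\times$ is surjective. Its kernel is the inertia group $I_\pm$. By \ref{ss:curve}, the character $\chi_\mp$ vanishes on $I_\pm$, and $\chi_\pm:I_\pm\to\bF_q$ is an isomorphism. Take $i_\pm$ to be its inverse.

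By the Schur--Zassenhaus theorem \cite[Theorem 2.3.15]{RZ10}, the map $D_\pm\to\bF_q^\times$ has a section $j_\pm$, and the two resulting sections of $\ov\Pi\to\bF_q^\times$ are conjugate under $P$. After replacing $w_-$ by a translate, we may assume that they coincide. Taking $j$ to be this section gives a homomorphism $\Gamma\to\ov\Pi$.

The quotient of $P$ by the closed normal subgroup generated by $I_+$ and $I_-$ corresponds to an everywhere unramified extension of $k(x)$, so it is trivial. Hence $I_+$ and $I_-$ generate the Frattini quotient of $P$. Since $P$ is pro-$p$, they generate $P$ topologically.
\end{proof}
We fix such a homomorphism and use it to restrict representations of $\ov\Pi$ to $\Gamma$.

\subsection{}\label{ss:normalform}
The relevant representations of $\Gamma$ have the following normal form.
\begin{lem*}
Let $\Omega$ be an algebraically closed field, and let $r:\Gamma\to\SL_2(\Omega)$ be a homomorphism. Assume that $r\circ i_+$ and $r\circ i_-$ are injective and that $\tau=\tr r(g_0)-2$ is nonzero. Then $\Omega$ has characteristic $p$. Moreover, there is a field embedding $\alpha:\bF_q\to\Omega$ such that, after conjugating $r$,
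\[
r(i_+(c))=e(\alpha(c)),\qquad r(i_-(c))=f(\tau\alpha(c)),\qquad r(j(\zeta))=\pm\delta(\alpha(\zeta)).
\]
\end{lem*}
\begin{proof}
Suppose that the characteristic is not $p$. Then $r(i_+(\bF_q))$ is a noncentral diagonalizable subgroup of $\SL_2(\Omega)$, so its normalizer acts on it through a group of order at most $2$. But $j(\bF_q^\times)$ acts on it through the group of squares in $\bF_q^\times$, whose order is at least $5$. This is a contradiction.

Hence the groups $r(i_\pm(\bF_q))$ are unipotent, and each fixes a unique line. The two lines are stable under $r(j(\bF_q^\times))$, and they are distinct because $\tau\neq0$. In a suitable basis, we therefore have
\[
r(i_+(c))=e(\alpha(c)),\qquad r(i_-(c))=f(\beta(c)),\qquad r(j(\zeta))=\delta(\psi(\zeta)),
\]
where $\alpha$ and $\beta$ are additive and $\alpha(1)=1$. The relations of $\Gamma$ say that
\[
\alpha(\zeta^2c)=\psi(\zeta)^2\alpha(c)\quad\text{and}\quad\beta(\zeta^2c)=\psi(\zeta)^2\beta(c).
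\]
In particular, $\psi(\zeta)^2=\alpha(\zeta^2)$. Since every element of $\bF_q$ is a sum of squares, it follows that $\alpha$ is a ring homomorphism and that $\beta=\beta(1)\alpha$. Finally, $\beta(1)=\tau$ and $\psi(\zeta)=\pm\alpha(\zeta)$.
\end{proof}

\subsection{}\label{ss:image}
We first apply this to $\rho$ itself. From now on, write $\tau$ for $\tr\rho(g_0)-2$.
\begin{prop*}
We have $\tau\equiv s\pmod{s^2}$, so $\cO_E=\bF_q\lb{\tau}$. After conjugation over $\ov{E}$,
\[
\rho(i_+(c))=e(c),\qquad\rho(i_-(c))=f(\tau c),\qquad\rho(j(\zeta))=\delta(\zeta).
\]
The image of $\rho$ is Zariski dense in $\SL_2$.
\end{prop*}
\begin{proof}
Write $\rho(i_+(c))=1+N_+$ and $\rho(i_-(1))=1+N_-$. These matrices have order dividing $p$, so $\tr N_\pm=0$. By Lemma \ref{ss:rho},
\[
\tr\rho(i_+(c)i_-(1))-2=\tr(N_+N_-)\equiv cs\pmod{s^2}.
\]
This proves the first statement. Lemma \ref{ss:rho} also shows that $\rho\circ i_\pm$ is injective, so Lemma \ref{ss:normalform} applies. The displayed trace equals $\alpha(c)\tau$, so $\alpha$ is the inclusion $\bF_q\subseteq E$. For a generator $\zeta$ of $\bF_q^\times$, the trace of $\rho(j(\zeta))$ is congruent to $\zeta+\zeta^{-1}\neq0$ modulo $s$. Hence the sign is $+$.

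The Zariski closure of the image acts irreducibly, so its identity component is reductive. It is infinite, because $2+\tau$ is transcendental over $\bF_p$. Thus it either equals $\SL_2$ or normalizes a maximal torus. The second case cannot occur, since a $p$-subgroup of such a normalizer has order at most $2$.
\end{proof}

\subsection{}\label{ss:rigid}
The definition of rigidity makes sense with $\Pi$ in place of $\pi_1(Y)$.
\begin{thm*}
The representation $\rho$ is rigid.
\end{thm*}
\begin{proof}
It is absolutely irreducible by Proposition \ref{ss:image}. Let $(A,\rho_A,\pi)$ be a deformation. By continuity, $\pi$ is a local homomorphism from $A$ to $\cO_{E'}$. Hence Lemma \ref{ss:rho} shows that the elements of $\rho_A(\Pi_0)$ are unipotent modulo the maximal ideal $\fm_A$. Therefore $\rho_A(\Pi_0)$ is pro-$p$, and $\rho_A$ factors through $\ov\Pi$.

The maps $\rho_A\circ i_\pm$ are injective, since they are after applying $\pi$. The element $\tau_A=\tr\rho_A(g_0)-2$ satisfies $\pi(\tau_A)=\tau$, so it is a nonzero element of $\fm_A$. Apply Lemma \ref{ss:normalform} over an algebraic closure of $\Frac A$. We find that $A$ has characteristic $p$ and that the traces of $\rho_A(\Gamma)$ lie in $\bF[\tau_A]$, where $\bF=\alpha(\bF_q)$.

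The domain $A[\bF]$ is finite over $A$, so it is a complete local ring. By the density in Lemma \ref{ss:generators}, we have inclusions
\[
\bF_p\lb{\tau_A}\subseteq A^{\tr}\subseteq\bF\lb{\tau_A}
\]
of closed subrings of $A[\bF]$. Thus the domain $A^{\tr}$ is integral over $\bF_p\lb{\tau_A}$, and each of its nonzero ideals meets $\bF_p\lb{\tau_A}$ nontrivially. But $\pi$ is injective on $\bF_p\lb{\tau_A}$, because $\pi(\tau_A)$ is a uniformizer of $E$. Hence $\pi$ is injective on $A^{\tr}$.
\end{proof}

\subsection{}\label{ss:H1}
We also have the infinitesimal version.
\begin{prop*}
The space $H^1(\Pi,\End\rho)$ is one-dimensional. It is spanned by the class of the cocycle $g\mapsto\frac{d\rho(g)}{d\tau}\rho(g)^{-1}$.
\end{prop*}
\begin{proof}
This cocycle is not a coboundary, because the derivative of $\tr\rho(g_0)$ is $1$. It remains to bound the dimension.

The kernel of $\Pi\to\ov\Pi$ acts trivially on $\End\rho$ and has no quotient of order $p$, so $H^1(\Pi,\End\rho)=H^1(\ov\Pi,\End\rho)$. By density, this injects into $H^1(\Gamma,\End\rho)$. We may extend scalars to $\ov{E}$ and use the normal form from Proposition \ref{ss:image}. Write $\mathfrak{g}$ for the space of $2\times2$ matrices over $\ov{E}$.

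We claim that $H^1(B_+,\mathfrak{g})=0$. Write $\mathfrak{n}\subseteq\mathfrak{b}\subseteq\mathfrak{g}$ for the strictly upper triangular and upper triangular matrices. The group $i_+(\bF_q)$ acts trivially on $\mathfrak{n}$, $\mathfrak{b}/\mathfrak{n}$, and $\mathfrak{g}/\mathfrak{b}$, while $j(\zeta)$ acts on them via $\zeta^m$ for $m=2$, $0$, and $-2$, respectively. Since $\bF_q^\times$ has order prime to $p$, the $H^1$ of each graded piece is the space of $\bF_q^\times$-equivariant additive maps from $i_+(\bF_q)$ to it.

The maps $c\mapsto c^{p^i}$ with $1\leq p^i<q$ form a basis of the additive maps $\bF_q\to\ov{E}$. Such a map is equivariant if and only if $2p^i\equiv m\pmod{q-1}$. For odd $p$, we have $2p^i+2\leq2q/3+2<q-1$. For $p=2$, we may divide the congruence by $2$, and $p^i+1\leq q/2+1<q-1$. In both cases, the only solution is $i=0$ and $m=2$. Hence $H^1(B_+,\mathfrak{g})$ is spanned by the image of the cocycle
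\[
i_+(c)j(\zeta)\mapsto\begin{pmatrix}0&c\\0&0\end{pmatrix}.
\]
This is the coboundary of the diagonal matrix with entries $(0,1)$, which proves the claim. In the same way, $H^1(B_-,\mathfrak{g})=0$.

Consequently, every class in $H^1(\Gamma,\mathfrak{g})$ is represented by a cocycle that vanishes on $B_+$ and whose restriction to $B_-$ is the coboundary of some matrix $N$. The cocycle is determined by $N$ modulo scalars. Since it vanishes on $j(\bF_q^\times)$, the matrix $N$ is diagonal. Therefore $H^1(\Gamma,\mathfrak{g})$ has dimension at most one.
\end{proof}

\section{Algebraizing the coefficients}\label{s:algebraization}
In this section, we prove Theorem C. It is independent of \S\ref{s:equations} and \S\ref{s:rigidity}, and we reset our notation. Let $Y$ be a normal proper variety over $k$, and let $\rho:\pi_1(Y)\to\SL_n(E)$ be an absolutely irreducible local system.

\subsection{}\label{ss:extension}
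We begin with a standard descent to a finite field.
\begin{lem*}
Assume that $\rho$ is arithmetic. After enlarging $E$ and conjugating $\rho$, there is a model $Y_0$ of $Y$ over the residue field of $E$ such that $\rho$ extends to a continuous homomorphism $\pi_1(Y_0)\to\SL_n(\cO_E)$.
\end{lem*}
\begin{proof}
Choose a model $Y_0$ with a rational point, over a finite field so large that its Frobenius $\phi$ satisfies $\rho\circ\phi=g\rho g^{-1}$ for some $g$ in $\GL_n(E)$. After replacing $\phi$ by $\phi^n$ and $g$ by $g^n/\det g$, we may assume that $\det g=1$.

By compactness and Burnside's theorem, the $\cO_E$-span of the image of $\rho$ is a lattice in the algebra of $n\times n$ matrices. Its normalizer in $\SL_n(E)$ is compact and contains $g$. Hence $\phi\mapsto g$ extends $\rho$ continuously to $\pi_1(Y_0)=\pi_1(Y)\rtimes\widehat\bZ$, and the extension preserves a lattice in $E^n$. Finally, enlarge the finite field and $E$ until the former is the residue field of the latter.
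\end{proof}

\subsection{}\label{ss:slicing}
Next, we show that algebraic curves detect nonzero formal functions.
\begin{lem*}
Let $B$ be a finitely generated normal domain over $\bF_q$ of positive dimension. Let $\fm$ be a maximal ideal with residue field $\bF_q$, and write $A$ for the $\fm$-adic completion of $B$. Then $A$ is a domain. For every nonzero $u$ in $A$, there is a prime ideal $\fP$ of $A$ such that $u\notin\fP$ and
\[
\dim A/\fP=\dim B/(B\cap\fP)=1.
\]
\end{lem*}
\begin{proof}
By excellence, $A$ is normal and hence a domain. Choose a Noether normalization $B'=\bF_q[b_1,\dotsc,b_r]\subseteq B$ with all $b_i$ in $\fm$. Then $A$ is finite over $A'=\bF_q\lb{b_1,\dotsc,b_r}$, and $A'\to A$ is injective because both rings have dimension $r$. Therefore $u$ divides a nonzero element $u'$ of $A'$.

For a large integer $N$, assign to $b_i$ the weight $n_i=N^r+N^{i-1}$. Then $u'$ has a unique monomial of least weight. Hence $u'$ does not lie in the kernel $\fP'$ of the map $A'\to\bF_q\lb{X}$ given by $b_i\mapsto X^{n_i}$. Both $A'/\fP'$ and $B'/(B'\cap\fP')$ have dimension one. Any prime $\fP$ of $A$ lying over $\fP'$ has the required properties.
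\end{proof}

\subsection{}
We now put these together.
\begin{proof}[Proof of Theorem C]
Clearly c) implies b), and b) implies a) by Proposition \ref{ss:motivicarithmetic}. Assume that $\rho$ is rigid and arithmetic. Apply Lemma \ref{ss:extension}, and write $\bF_q$ for the residue field of $E$.

Proposition \ref{ss:katz} turns the extension of $\rho$ into a compatible system of $\varphi$-bundles on $Y_0$ with coefficients in the finite quotients of $\cO_E$, together with trivializations of their determinants. Because $Y_0$ is proper, Grothendieck's existence theorem \cite[Th\'eor\`eme 5.1.4]{EGA3} algebraizes this system to a $\varphi$-bundle with coefficients in $\cO_E$, whose determinant is trivial as a $\varphi$-bundle. These data are finitely presented. Hence they descend to a $\varphi$-bundle $\cE$ with trivial determinant and with coefficients in a finitely generated $\bF_q$-subalgebra $B\subseteq\cO_E$. After enlarging $B$, we may assume that it is normal and contains a uniformizer $\varpi$ of $E$.

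Write $\fm$ for $B\cap\varpi\cO_E$, write $A$ for the $\fm$-adic completion of $B$, and write $\pi:A\to\cO_E$ for the induced map. The Tate module of $\cE$ at $\fm$ gives $\rho_A:\pi_1(Y)\to\SL_n(A)$ with $\pi\circ\rho_A\cong\rho$. By rigidity, $\pi$ is injective on $A^{\tr}$.

If $A^{\tr}$ contains a nonzero element $u$ of $\fm_A$, write $A_0$ for $A^{\tr}$. Otherwise $A^{\tr}$ is a finite field, and we take $u=\varpi$ and $A_0=A^{\tr}\lb{u}$. In both cases, $A_0$ contains $A^{\tr}$ and $\bF_p\lb{u}$, and $\pi$ is injective on $A_0$. Since $\cO_E$ is finite over $\bF_p\lb{\pi(u)}$, the domain $A_0$ is finite over $\bF_p\lb{u}$.

Choose $\fP$ as in Lemma \ref{ss:slicing}. The fraction field $E'$ of $A/\fP$ is a local field, and we write $\pi':A\to\cO_{E'}$ for the natural map. Because $\pi'(u)\neq0$, the map $\pi'$ is injective on $\bF_p\lb{u}$ and hence on $A_0$. Thus $E$ and $E'$ are both finite extensions of the local field $\Frac A_0$. Choose an embedding $E'\to\ov{E}$ over $\Frac A_0$, which is automatically continuous. Then $\pi'\circ\rho_A$ and $\rho$ have the same characteristic polynomials in $\ov{E}$. Since $\rho$ is absolutely irreducible, the Brauer--Nesbitt theorem shows that they are isomorphic over $\ov{E}$.

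Finally, write $X$ for the normalization of the curve $\Spec B/(B\cap\fP)$. Its coordinate ring embeds into $\cO_{E'}$, which determines a closed point $\fp$ of $X$ and a continuous embedding $\cO_\fp\to\cO_{E'}$. The pullback of $\cE$ to $X\times_{\bF_q}Y$ is a shtuka with constant legs. By Proposition \ref{ss:katz}, its Tate module at $\fp$ becomes $\pi'\circ\rho_A$ after extending scalars to $\cO_{E'}$. This proves c).
\end{proof}

\section{Smooth projective examples}\label{s:varieties}
In this section, we transfer the representations from \S\ref{s:equations} to smooth projective varieties and finish the proofs. We return to the notation of \S\ref{s:equations} and \S\ref{s:rigidity}.

\subsection{}\label{ss:godeaux}
We use the construction of Godeaux and Serre.
\begin{prop*}
For every $d\geq2$, there exist a smooth projective variety $Y$ of dimension $d$ over $k$, a model of $Y$ over some $\bF_{q^m}$, and an isomorphism $\pi_1(Y)\cong\Pi$ under which the outer action of Frobenius is given by $\phi^m$.
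\end{prop*}
\begin{proof}
By \cite[Proposition 15]{Ser58}, the finite group $H$ acts freely on a smooth complete intersection $Z$ of dimension $d$ over $k$. The Lefschetz theorem \cite[Expos\'e XII, Corollaire 3.5]{SGA2} shows that $Z$ is simply connected. The quotient $W=(C\times Z)/H$ is a smooth projective variety of dimension $d+1$.

By the K\"unneth formula for fundamental groups of proper varieties, the universal cover of $C\times Z$ has function field $\Frac(M\otimes_kk(Z))$. Its Galois group over $k(W)$ is $\Pi$, acting on the second factor through $H$. Hence $\pi_1(W)\cong\Pi$.

Let $Y$ be a smooth hyperplane section of $W$. Since $\dim W\geq3$, the Lefschetz theorem shows that $\pi_1(Y)\to\pi_1(W)$ is an isomorphism. Choose $m$ such that $Z$, the action of $H$ on $Z$, and the subvariety $Y\subseteq W$ are all defined over $\bF_{q^m}$. Then $\phi^m$ and the Frobenius automorphism of $k(Z)$ together give an automorphism of $\Frac(M\otimes_kk(Z))$ that lifts the Frobenius automorphism of $k(W)$. It acts on $\Pi$ by conjugation via $\phi^m$.
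\end{proof}

\subsection{}
We can now conclude.
\begin{proof}[Proof of Theorem A and Theorem B]
Take the twisted case, and use Proposition \ref{ss:godeaux} to view $\rho$ as a local system on $Y$. Part 1) of Theorem A is Proposition \ref{ss:image} and Theorem \ref{ss:rigid}, and part 2) is Proposition \ref{ss:H1}. The descriptions of $\cO_E$ and of the action of Frobenius in Theorem B follow from Proposition \ref{ss:frobenius} and its proof.

Suppose that the Frobenius orbit of $\rho$ is finite. Then $\theta^N\circ\rho\cong\rho$ for some $N\geq1$. Taking traces at $g_0$ gives $\theta^N(\tau)=\tau$, that is, $\tau\circ\kappa^{\circ N}=\tau$. By Proposition \ref{ss:image}, the series $\tau$ lies in $t+t^2k\lb{t}$, so it has a compositional inverse. Hence $\kappa^{\circ N}=t$. But $\kappa=t/(1-t)^2$ is a rational function of degree $2$ in every characteristic, so $\kappa^{\circ N}$ has degree $2^N$. This contradiction completes the proof of Theorem B. Part 3) of Theorem A now follows from Proposition \ref{ss:motivicarithmetic}.
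\end{proof}

\begin{proof}[Proof of Theorem D]
Take the untwisted case. Parts 1) and 2) of Theorem A follow as above. Now $\kappa=t$, so $\theta$ is the identity, and $\rho$ is arithmetic by Proposition \ref{ss:frobenius}. Theorem C shows that $\rho$ is motivic. In both cases, Lemma \ref{ss:generators} and Proposition \ref{ss:image} identify the image of $\rho$, up to conjugation, with the closed subgroup of $\SL_2(\bF_q\lb{\tau})$ generated by $e(\bF_q)$, $f(\tau\bF_q)$, and $\delta(\bF_q^\times)$.
\end{proof}

\end{document}
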